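\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bR}{\mathbb R}
\newcommand{\uAA}{\underline{\mathfrak A}}
\newcommand{\uBB}{\underline{\mathfrak B}}
\newcommand{\uAAac}{\underline{\mathfrak A}^\bullet}
\newcommand{\uC}{\underline C}
\newcommand{\ua}{\underline\alpha}
\newcommand{\pb}{\pi_0^\bullet}
\newcommand{\br}{\boldsymbol\rho}
\newcommand{\bp}{\boldsymbol\phi}
\newcommand{\bpsi}{\boldsymbol\psi}
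\newcommand{\Aloc}{\mathcal A_{\mathrm{loc}}}
\newcommand{\Aoloc}{\mathcal A_{0,\mathrm{loc}}}
\newcommand{\AMor}{\mathrm{AMor}}
\newcommand{\AIso}{\mathrm{AIso}}
\newcommand{\Morps}{\mathrm{Mor}_{\mathrm{ps}}}
\newcommand{\sn}[1]{|#1|_\Omega}

\begin{document}

\title{Asymptotic morphisms in the scaling limit:\\ a short proof of the Conti--Morsella correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conti and Morsella described the unitary equivalence classes of (localized) morphisms of a scaling limit net by classes of pairs of asymptotic morphisms of the underlying net. We give a short proof of their theorem. We embed the scaling limit Hilbert space in a Banach space on which all bounded functions of the scale act by left multiplication, and obtain the required extension of the scaling limit representation by restricting this action. A diagonal argument shows that the extension is always onto, so the hypothesis of a convergent scaling limit can be dropped. We also show that the original definition of asymptotic equivalence needs an amendment, which changes nothing for localized morphisms.
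\end{abstract}

\section{Introduction}

In the algebraic approach to Quantum Field Theory~\cite{Ha}, a model is a net $O\mapsto\cA(O)$ of local algebras, and its charges are encoded in morphisms of the quasi-local algebra. The behaviour of the model at short distances is captured by the scaling limit nets $\cA_0$ of Buchholz and Verch~\cite{BV}. Such a net may carry charges which are absent at finite scales, and one would like to describe them in terms of $\cA$.

Conti and Morsella~\cite{CM} did this by adapting the asymptotic morphisms of Connes and Higson~\cite{CH}. Their main result~\cite[Cor.~5.10]{CM} is a bijection between the unitary equivalence classes of properly supported morphisms of $\cA_0$ and the asymptotic equivalence classes of pairs formed by a tame asymptotic morphism and an asymptotic isomorphism of $\cA$. It requires a properly supported isomorphism $\cA\to\cA_0$, without which there are no such pairs. It also requires that $\cA$ have a convergent scaling limit in the sense of~\cite{BDM}. Whether this can be avoided is asked at the end of~\cite[Sec.~4]{CM}, and the assumption is retained in the sequel~\cite{CM2}.

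The analytic part of the theorem is the construction of a surjective morphism $\pb:\uAAac\to\cA_0$, defined on an enlargement $\uAAac$ of the scaling algebra. In~\cite{CM} one first shows, by estimating a double limit, that $\uAAac$ is closed under products. Then $\pb$ is defined through a sesquilinear form, its values are located by a second approximation, and its multiplicativity is deduced from a third.

In the present paper we start from an action which is multiplicative by definition, namely left multiplication of bounded functions of the scale. One lemma shows that the elements of $\uAAac$ leave the scaling limit Hilbert space invariant, and it replaces all the steps above. Surjectivity follows by gluing a sequence of approximating functions, choosing at each scale the last one which is still close to its predecessors. No convergence assumption is needed for this.

Several ingredients are borrowed. The smearing argument in Lemma~\ref{lem:invariance} is that of~\cite[Lemma~5.3]{DMV}. The use of the Reeh--Schlieder property, of Kaplansky's theorem and of a continuous section comes from~\cite{CM}, as do the definitions and the formal passage to pairs in Section~\ref{sec:pairs}. Gluing along intervals of scales appears in~\cite[Lemma~4.7]{CM}. Our way of gluing, and the action by left multiplication, are modelled on standard arguments for ultraproducts of von Neumann algebras~\cite{Oc,AH}. No result of~\cite{CM} or~\cite{DMV} is used in the proofs.

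One point of the statement needs care. In~\cite[Def.~5.7]{CM} asymptotic equivalence is tested on the vacuum vector only, and it is then asserted to amount to unitary equivalence of the limit morphisms. This is true for localized morphisms, and for them we prove the theorem with the definition as printed. In general it is false (Remark~\ref{rem:vacuum} and Appendix~\ref{app:example}). We therefore test on all vectors created by the scaling algebra, which gives exactly the relation asserted in~\cite{CM}.

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:iso} gives a sufficient condition for the existence of a properly supported isomorphism. The morphism $\pb$ is constructed in Section~\ref{sec:extension}, the correspondence is proved in Section~\ref{sec:pairs}, and localized pairs are treated in Section~\ref{sec:localized}. The Appendix is not needed for any of these proofs. Numbered references to~\cite{CM} follow the arXiv version.

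\section{Scaling algebras and the scaling limit vacuum}\label{sec:setting}

Let $O\mapsto\cA(O)$ be a local net of von Neumann algebras on a Hilbert space $\cH$, indexed by the open double cones of Minkowski space $\bR^d$, $d\ge2$. It is covariant under translations $\alpha_x=\operatorname{Ad}U(x)$, where $U$ is strongly continuous, has spectrum in the closed forward light cone, and fixes a cyclic unit vector $\Omega$. The elements of $\Aloc:=\bigcup_O\cA(O)$ are called \emph{local}, and $\cA$ also denotes the norm closure of $\Aloc$. We write $\cA(O')$ for the C$^*$-algebra generated by the $\cA(O_1)$ with $O_1$ in the spacelike complement $O'$ of $O$. The same conventions apply to other nets.

Morphisms are $*$-homomorphisms, not necessarily unital. Two of them are \emph{unitarily equivalent} if they are conjugate by a unitary of the target algebra. A morphism between quasi-local algebras is \emph{properly supported} if it maps local elements to local elements. For an isomorphism we require this of the inverse too. The properly supported morphisms $\cA\to\cB$ form the set $\Morps(\cA,\cB)$, written $\Morps(\cA)$ if $\cB=\cA$.

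Let $\uBB$ be the C$^*$-algebra of bounded functions $F:(0,\infty)\to B(\cH)$, and put $\ua_x(F)_\lambda:=\alpha_{\lambda x}(F_\lambda)$. Define
\begin{align*}
\uBB(O)&:=\{F\in\uBB : F_\lambda\in\cA(\lambda O)\text{ for all }\lambda>0\},\\
\uAA(O)&:=\{F\in\uBB(O) : \|\ua_x(F)-F\|\to0\text{ as }x\to0\}.
\end{align*}
The \emph{scaling algebra} $\uAA$ is the norm closure of $\bigcup_O\uAA(O)$. We fix a net $\lambda_\kappa\to0$ such that
\[
\omega_0(\uC):=\lim_\kappa\langle\Omega,\uC_{\lambda_\kappa}\Omega\rangle
\]
exists for all $\uC\in\uAA$. Nothing else is assumed about this \emph{scaling limit state}. If $(\pi_0,\cH_0,\Omega_0)$ is its GNS triple, the \emph{scaling limit net} is the local net $\cA_0(O):=\pi_0(\uAA(O))''$.

We include the standard proof of the one property of $\cA_0$ that we need.

\begin{Lemma}\label{lem:RS}
For every double cone $O$, the space $\pi_0(\uAA(O'))\Omega_0$ is dense in $\cH_0$. Hence a local element of $\cA_0$ which annihilates $\Omega_0$ is zero.
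\end{Lemma}

\begin{proof}
The formula $U_0(x)\pi_0(\uC)\Omega_0:=\pi_0(\ua_x\uC)\Omega_0$ defines a strongly continuous unitary representation. If the Fourier transform of $f\in L^1(\bR^d)$ vanishes on the forward cone, then $\int f(x)U(\lambda x)\,dx=0$ for every $\lambda$, and so $\int f(x)U_0(x)\,dx=0$. Thus $U_0$ satisfies the spectrum condition.

Let $\xi\perp\pi_0(\uAA(O'))\Omega_0$ and $\uC\in\uAA(O_1)$, with $O_1$ arbitrary. The function $x\mapsto\langle\xi,U_0(x)\pi_0(\uC)\Omega_0\rangle$ is the boundary value of a function holomorphic in the forward tube. It vanishes on the nonempty open set where $\bar O_1+x\subset O'$, hence everywhere~\cite[Thm.~2-17]{SW}. Taking $x=0$ gives $\xi=0$. The last assertion follows by locality.
\end{proof}

The same argument shows that $\Omega$ is separating for $\Aloc$.

\section{On properly supported isomorphisms}\label{sec:iso}

A net is \emph{split} if, whenever $\bar O_1\subset O_2$, there is a type I factor between $\cA(O_1)$ and $\cA(O_2)$. For split nets of type III$_1$ factors, \cite[Thm.~3.1]{CM} provides an isomorphism matching a prescribed sequence of local algebras, using the uniqueness of the hyperfinite III$_1$ factor. The correspondence only requires a properly supported isomorphism. For this the elementary part of that argument, attributed there to Doplicher, is enough; see also~\cite{Ta}.

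\begin{Proposition}\label{prop:iso}
If $\cA$ and $\cA_0$ are split, and each has an infinite dimensional local algebra, then there is a properly supported isomorphism $\cA\to\cA_0$.
\end{Proposition}

\begin{proof}
Let $O_k$ be double cones increasing to $\bR^d$. Choose type I factors $N_k$, each contained in a local algebra of $\cA$, such that $N_1$ is infinite dimensional and $N_{k+1}$ contains $N_k$, $\cA(O_k)$ and a translate of $N_1$ commuting with $N_k$. Then $\bigcup_kN_k=\Aloc$. The algebras $N_1$ and $N_k'\cap N_{k+1}$ are infinite dimensional type I factors with a separating vector, so they are isomorphic to $B(\ell^2)$. Hence $N_k\subset N_{k+1}$ is isomorphic to the inclusion $N_k\otimes1\subset N_k\bar\otimes B(\ell^2)$.

Choose $M_k\subset\cA_0$ in the same way. Then $N_1\cong M_1$, and every isomorphism $N_k\to M_k$ extends to an isomorphism $N_{k+1}\to M_{k+1}$. We obtain an isometric $*$-isomorphism $\Aloc\to\Aoloc$, which extends to the closures.
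\end{proof}

\section{Asymptotically contained functions as multiplication operators}\label{sec:extension}

On $\uBB$ consider the seminorm
\[
\sn F:=\limsup_\kappa\|F_{\lambda_\kappa}\Omega\|,
\]
which satisfies $\sn F\le\|F\|$ and $\sn{FG}\le\|F\|\,\sn G$. Let $\cK$ be the Banach space obtained by dividing out the null space and completing, and let $[F]\in\cK$ be the class of $F$. Left multiplication,
\[
L_F[G]:=[FG],
\]
is a contractive homomorphism of $\uBB$ into the bounded operators on $\cK$. For $\uC\in\uAA$ we have $\sn{\uC}=\|\pi_0(\uC)\Omega_0\|$. We therefore identify $\cH_0$ with the closure of $[\uAA]$ in $\cK$, so that
\[
[\uC]=\pi_0(\uC)\Omega_0,\qquad L_{\uC}|_{\cH_0}=\pi_0(\uC).
\]
In this notation~\cite[Def.~4.1]{CM}, which goes back to~\cite{DMV}, reads as follows.

\begin{Definition}
$\uAAac(O)$ is the set of $F\in\uBB(O)$ such that $[F]$ and $[F^*]$ lie in the closure of $[\uAA(\hat O)]$ for every double cone $\hat O\supset\bar O$. The norm closure of $\bigcup_O\uAAac(O)$ is denoted by $\uAAac$.
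\end{Definition}

Fix continuous functions $h_n\ge0$ on $\bR^d$, with integral $1$ and with compact supports shrinking to $\{0\}$. For $F\in\uBB$ define, as a weak integral,
\[
F^{(n)}_\lambda:=\int h_n(x)\,\alpha_{\lambda x}(F_\lambda)\,dx .
\]
Clearly $\|F^{(n)}\|\le\|F\|$ and $(F^*)^{(n)}=(F^{(n)})^*$. Since $U$ fixes $\Omega$, also $\sn{F^{(n)}}\le\sn F$. Finally,
$\|\ua_x(F^{(n)})-F^{(n)}\|\le\|h_n(\cdot-x)-h_n\|_1\|F\|$.
So if $F\in\uBB(O)$ and $\hat O\supset\bar O$, then $F^{(n)}\in\uAA(\hat O)$ for large $n$.

\begin{Lemma}\label{lem:invariance}
If $F\in\uBB(O)$ and $[F]\in\cH_0$, then
\begin{equation}\label{eq:strong}
L_F\,\xi=\lim_n\pi_0(F^{(n)})\,\xi,\qquad\xi\in\cH_0 .
\end{equation}
In particular $L_F\cH_0\subset\cH_0$, and $L_F|_{\cH_0}\in\cA_0(\hat O)$ for every $\hat O\supset\bar O$.
\end{Lemma}

\begin{proof}
For every $\uC\in\uAA$,
\[
\sn{F^{(n)}-F}\le2\,\sn{F-\uC}+\|\uC^{(n)}-\uC\| .
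\]
The last term tends to $0$, and $\sn{F-\uC}$ can be made arbitrarily small. Hence $[F^{(n)}]\to[F]$. Now let $\uC\in\uAA(\hat O')$. It commutes with $F$, and with $F^{(n)}$ for large $n$, so
\[
\pi_0(F^{(n)})[\uC]=L_{\uC}[F^{(n)}]\longrightarrow L_{\uC}[F]=L_F[\uC].
\]
These vectors $[\uC]$ are dense in $\cH_0$ by Lemma~\ref{lem:RS}, and all the operators have norm at most $\|F\|$. This proves~\eqref{eq:strong}.
\end{proof}

\begin{Theorem}\label{thm:extension}
For every double cone $O$,
\begin{equation}\label{eq:char}
\uAAac(O)=\{F\in\uBB(O) : [F],[F^*]\in\cH_0\},
\end{equation}
and this is a C$^*$-algebra. The formula $\pb(F):=L_F|_{\cH_0}$ defines a morphism $\pb:\uAAac\to\cA_0$, which extends $\pi_0$ and maps each $\uAAac(O)$ into $\Aoloc$. Moreover
\begin{equation}\label{eq:norm}
\|\pb(F)\pi_0(\uC)\Omega_0\|=\sn{F\uC},\qquad F\in\uAAac,\ \uC\in\uAA .
\end{equation}
\end{Theorem}

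\begin{proof}
In~\eqref{eq:char} one inclusion is trivial, and the other is~\eqref{eq:strong} with $\xi=\Omega_0$, applied to $F$ and $F^*$. The right hand side is a norm closed self-adjoint subspace. If it contains $F$ and $G$, then $[FG]=L_F[G]$ and $[(FG)^*]=L_{G^*}[F^*]$ lie in $\cH_0$ by Lemma~\ref{lem:invariance}. So it is a C$^*$-algebra.

By the same lemma, $\pb$ maps $\uAAac(O)$ into $\Aoloc$. It is contractive and multiplicative because $L$ is, and it preserves adjoints by~\eqref{eq:strong}. The assertions for $\uAAac$ follow by norm continuity, and~\eqref{eq:norm} is the definition of the norm of $L_F[\uC]$.
\end{proof}

The map called $\pi^\bullet_{0,\iota}$ in~\cite{CM} is also the strong limit in~\eqref{eq:strong}, see Lemma~4.5 there, so it coincides with ours. We turn to surjectivity.

\begin{Lemma}\label{lem:diagonal}
Let $(F_n)_{n\ge1}$ be a norm bounded sequence of self-adjoint elements of $\uBB(O)$ such that $[F_n]\to\xi$ in $\cK$. Then $\xi=[F]$ for some self-adjoint $F\in\uBB(O)$.
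\end{Lemma}

\begin{proof}
Passing to a subsequence, we may assume that $\sn{F_n-F_m}<2^{-m}$ for $m\le n$. Call $n$ \emph{admissible at $\lambda$} if $n\le1+1/\lambda$ and
\[
\|(F_{n,\lambda}-F_{m,\lambda})\Omega\|<2^{-m}\qquad\text{for all }m\le n .
\]
The integer $1$ is always admissible. Let $n(\lambda)$ be the largest admissible integer, and put $F_\lambda:=F_{n(\lambda),\lambda}$. Then $F=F^*\in\uBB(O)$.

Fix $m$. Its admissibility consists of finitely many conditions, each of which holds at $\lambda_\kappa$ for large $\kappa$. For such $\kappa$ we have $n(\lambda_\kappa)\ge m$, and therefore $\|(F_{\lambda_\kappa}-F_{m,\lambda_\kappa})\Omega\|<2^{-m}$. Thus $\sn{F-F_m}\le2^{-m}$ for all $m$, and $[F]=\xi$.
\end{proof}

\begin{Theorem}\label{thm:onto}
For every double cone $O$ we have $\cA_0(O)\subset\pb(\uAAac(O))$. The morphism $\pb$ is onto $\cA_0$ and has a continuous section, that is, a norm continuous map $s:\cA_0\to\uAAac$ with $\pb s=\mathrm{id}$.
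\end{Theorem}

\begin{proof}
Let $a\in\cA_0(O)$ be self-adjoint. By Kaplansky's density theorem~\cite[2.3.3]{Pe} there are self-adjoint $a_n\in\pi_0(\uAA(O))$ with $\|a_n\|\le\|a\|$ and $a_n\Omega_0\to a\Omega_0$. Lift them to self-adjoint $F_n\in\uAA(O)$ with $\|F_n\|\le\|a\|+1$. Lemma~\ref{lem:diagonal} gives $F=F^*\in\uBB(O)$ with $[F]=a\Omega_0$, and $F\in\uAAac(O)$ by~\eqref{eq:char}. The operator $\pb(F)-a$ is local and annihilates $\Omega_0$, so it is zero.

A morphism of C$^*$-algebras has closed range, so $\pb$ is onto. By the Bartle--Graves theorem~\cite{BG}, every bounded linear surjection between Banach spaces has a continuous, in general nonlinear, right inverse.
\end{proof}

\section{Pairs of asymptotic morphisms and morphisms of the scaling limit}\label{sec:pairs}

We recall Definitions~5.1 and~5.4 of~\cite{CM}. Given maps $\rho_\lambda:\cA\to\cA$, $\lambda>0$, let $\rho^\bullet(A)$ be the function $\lambda\mapsto\rho_\lambda(A)$.

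\begin{Definition}\label{def:tame}
The family $(\rho_\lambda)$ is a \emph{tame asymptotic morphism} if:
\begin{itemize}
\item[(i)] $\rho^\bullet$ is a norm continuous map from $\cA$ to $\uAAac$;
\item[(ii)] $\br:=\pb\rho^\bullet$ maps $\Aloc$ into $\Aoloc$;
\item[(iii)] for all $A,B\in\cA$ and $z\in\mathbb C$, the seminorm $\sn{\cdot}$ vanishes on
\begin{gather*}
\rho^\bullet(A)^*-\rho^\bullet(A^*),\qquad
\rho^\bullet(A+zB)-\rho^\bullet(A)-z\rho^\bullet(B),\\
\rho^\bullet(AB)-\rho^\bullet(A)\rho^\bullet(B).
\end{gather*}
\end{itemize}
A tame asymptotic morphism $(\phi_\lambda)$ is an \emph{asymptotic isomorphism} if $\phi^\bullet$ is injective and $\phi^\bullet(\Aloc)=\bar s(\Aoloc)$ for some continuous section $\bar s$ of $\pb$. The two sets of families are denoted by $\AMor(\cA)$ and $\AIso(\cA)$.
\end{Definition}

As in (ii), a boldface letter will denote the composition of the corresponding family with $\pb$.

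\begin{Proposition}\label{prop:lift}
The assignment $(\rho_\lambda)\mapsto\br$ maps $\AMor(\cA)$ onto $\Morps(\cA,\cA_0)$, and $\AIso(\cA)$ onto the set of properly supported isomorphisms $\cA\to\cA_0$.
\end{Proposition}

\begin{proof}
Assume (i) and (ii). By~\eqref{eq:norm}, condition (iii) says that the operators
\[
\br(A)^*-\br(A^*),\quad\br(A+zB)-\br(A)-z\br(B),\quad\br(AB)-\br(A)\br(B)
\]
annihilate $\Omega_0$. For local $A,B$ they are local, hence zero, and by continuity they are then zero for all $A,B$. So (iii) holds if and only if $\br$ is a morphism. This shows that tame families give properly supported morphisms, and also that every $\br\in\Morps(\cA,\cA_0)$ comes from the tame family $\rho^\bullet:=s\br$.

Let $(\phi_\lambda)\in\AIso(\cA)$. For local $A$ we have $\phi^\bullet(A)=\bar s(a)$ for some $a$, and applying $\pb$ gives $a=\bp(A)$. By continuity $\phi^\bullet=\bar s\bp$ on $\cA$, so $\bp$ is injective. Also $\bp(\Aloc)=\pb\bar s(\Aoloc)=\Aoloc$, so $\bp$ is a properly supported isomorphism. Conversely, if $\bp$ is such an isomorphism, then $\phi^\bullet:=s\bp$ is injective and maps $\Aloc$ onto $s(\Aoloc)$.
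\end{proof}

We can therefore define $\Psi:\AMor(\cA)\times\AIso(\cA)\to\Morps(\cA_0)$ by
\[
\Psi\big((\rho_\lambda),(\phi_\lambda)\big):=\br\bp^{-1}=\pb\,\rho^\bullet(\phi^\bullet)^{-1}\bar s .
\]
The last expression is the one used in~\cite{CM}.

\begin{Definition}\label{def:equiv}
The pairs $\big((\rho_\lambda),(\phi_\lambda)\big)$ and $\big((\sigma_\lambda),(\psi_\lambda)\big)$ are \emph{asymptotically equivalent} if there is $V\in\uAAac$, with $\pb(V)$ unitary, such that
\begin{equation}\label{eq:equiv}
\lim_\kappa\big\|\big[V_{\lambda_\kappa}\,\rho_{\lambda_\kappa}(\bp^{-1}\bpsi(A))\,V_{\lambda_\kappa}^*-\sigma_{\lambda_\kappa}(A)\big]\uC_{\lambda_\kappa}\Omega\big\|=0
\end{equation}
for all $A\in\cA$ and $\uC\in\uAA$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $\omega_0$ be any scaling limit state for which a properly supported isomorphism $\cA\to\cA_0$ exists. Then $\Psi$ is onto, and two pairs are asymptotically equivalent if and only if their images are unitarily equivalent. Hence $\Psi$ induces a bijection from the asymptotic equivalence classes of $\AMor(\cA)\times\AIso(\cA)$ to the unitary equivalence classes of $\Morps(\cA_0)$.
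\end{Theorem}

\begin{proof}
Let $\bp$ be such an isomorphism and let $\rho_0\in\Morps(\cA_0)$. Lifting $\rho_0\bp$ and $\bp$ by Proposition~\ref{prop:lift} gives a pair with image $\rho_0$.

Now take two pairs as in Definition~\ref{def:equiv}, with images $\rho_0$ and $\sigma_0$. Put $v:=\pb(V)$ and $a:=\bpsi(A)$. By~\eqref{eq:norm}, equation~\eqref{eq:equiv} is the same as
\begin{equation}\label{eq:limit}
\big[v\rho_0(a)v^*-\sigma_0(a)\big]\pi_0(\uC)\Omega_0=0 .
\end{equation}
This holds for all $A$ and $\uC$ exactly when $v\rho_0(\cdot)v^*=\sigma_0$. By Theorem~\ref{thm:onto}, every unitary $v\in\cA_0$ is of the form $\pb(V)$.
\end{proof}

\begin{Remark}\label{rem:vacuum}
In~\cite[Defs.~5.7, 5.8]{CM}, equation~\eqref{eq:equiv} is imposed for $\uC=1$ only. (The conjugated family is also required to satisfy Definition~\ref{def:tame}(iii), which is automatic by~\eqref{eq:norm}.) This is too weak in general, because $v$ need not be local and $\Omega_0$ need not be separating for $\cA_0$.

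For instance, suppose that $\cA_0$ is irreducible and contains a local non-unitary isometry $S$, as happens for the free scalar field in $d=4$~\cite{BV2}. The unitary group of an irreducible unital C$^*$-algebra is transitive on unit vectors, by Kadison's theorem~\cite[2.7.5]{Pe}. So there is a unitary $v\in\cA_0$ with $S^*v^*\Omega_0=0$. Then~\eqref{eq:limit} holds with $\uC=1$ for the inequivalent morphisms $\rho_0=S(\cdot)S^*$ and $\sigma_0=0$. With their roles exchanged it fails for every $v$, so the relation is not even symmetric. Appendix~\ref{app:example} shows that the test $\uC=1$ is insufficient for unital morphisms as well.
\end{Remark}

\section{Localized pairs}\label{sec:localized}

A morphism of $\cA_0$ is \emph{localized} if it acts as the identity on $\cA_0(O')$ for some double cone $O$. Under Haag duality such a morphism is automatically properly supported. Following~\cite{CM}, a pair is called localized if its image under $\Psi$ is. For these pairs the amendment discussed above makes no difference.

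\begin{Lemma}\label{lem:localized}
Let $\tau$ and $\sigma_0$ be morphisms of $\cA_0$ with $\tau(a)\Omega_0=\sigma_0(a)\Omega_0$ for all $a\in\cA_0$. If $\sigma_0$ is localized, then $\tau=\sigma_0$.
\end{Lemma}

\begin{proof}
Let $\sigma_0$ be localized in $O$ and let $c\in\cA_0(O')$. Then $c\,\Omega_0=\sigma_0(c)\Omega_0=\tau(c)\Omega_0$, so
\[
\tau(a)c\,\Omega_0=\tau(ac)\Omega_0=\sigma_0(ac)\Omega_0=\sigma_0(a)c\,\Omega_0 .
\]
The vectors $c\,\Omega_0$ are dense by Lemma~\ref{lem:RS}.
\end{proof}

\begin{Corollary}
Under the hypothesis of Theorem~\ref{thm:main}, $\Psi$ induces a bijection from the asymptotic equivalence classes of localized pairs to the unitary equivalence classes of localized morphisms in $\Morps(\cA_0)$. For localized pairs it suffices to require~\eqref{eq:equiv} for $\uC=1$, as in~\cite{CM}.
\end{Corollary}

\begin{proof}
Restrict Theorem~\ref{thm:main} to localized pairs. For the last assertion, apply Lemma~\ref{lem:localized} to~\eqref{eq:limit}, with $\tau=v\rho_0(\cdot)v^*$.
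\end{proof}

\section{Summary and outlook}

The correspondence of Conti and Morsella rests on two facts about the space $\cK$. Asymptotically contained functions leave $\cH_0$ invariant (Lemma~\ref{lem:invariance}), and limits of bounded self-adjoint sequences in $\uBB(O)$ are represented by functions (Lemma~\ref{lem:diagonal}). Both hold for every scaling limit state. In particular, Theorem~\ref{thm:onto} answers the question left open in~\cite[Sec.~4]{CM}.

We have not revisited the further results of~\cite{CM} on charge transfer chains and preserved sectors. Also, the section $s$ remains non-constructive. In applications one wants explicit asymptotic morphisms, and for these we refer to the models studied in~\cite{CM2}.

\appendix

\section{Appendix: Inequivalent unital morphisms which agree on the vacuum}\label{app:example}

The following example only serves to justify Definition~\ref{def:equiv}. Its hypotheses hold for the free scalar field in $d=4$, whose scaling limit is the massless free field~\cite{BV2}.

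\begin{Proposition}
Let $\cA_0$ be split and irreducible, with $\Omega_0$ cyclic for an infinite dimensional local algebra. There are unital $\rho_0,\sigma_0\in\Morps(\cA_0)$ which are not unitarily equivalent, and a unitary $v\in\cA_0$, such that $v\rho_0(a)v^*\Omega_0=\sigma_0(a)\Omega_0$ for all $a\in\cA_0$.
\end{Proposition}

\begin{proof}
Take factors $M_k$ as in the proof of Proposition~\ref{prop:iso}, with $\Omega_0$ cyclic for $M_1$. Write $\cH_0=\cH_1\otimes\cH_2$ and $M_1=B(\cH_1)\otimes1$; these spaces are separable. The norm closure $D$ of $\bigcup_k(M_1'\cap M_k)$ acts irreducibly on $\cH_2$. Each $M_1'\cap M_k$ acts with infinite multiplicity, so $D$ embeds isometrically in the Calkin algebra of $\cH_2$. Consequently an element of $D$ with nonzero kernel is not bounded below on any subspace of finite codimension. The antilinear map $T:\cH_1\to\cH_2$, $Tg:=(\langle g|\otimes1)\Omega_0$, is compact and injective, and it has dense range.

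Fix $0\neq\eta\in\cH_2$ and put $Y_0:=0$. We construct orthonormal vectors $g_1,g_1',g_2,g_2',\dots$ in $\cH_1$, and $Y_n\in D$, such that
\[
Y_n\eta=0,\qquad Y_nTg_i=Tg_i'\quad(i\le n),\qquad\|Y_n-Y_{n-1}\|\le2^{2-n}.
\]
At step $n$, consider the vectors $g$ orthogonal to all earlier choices and with $Tg\perp\eta,Tg_1,\dots,Tg_{n-1}$. They form a subspace of finite codimension, and so does the closure of its image under $T$. Hence one of them is a unit vector $g_n$ with $\|Y_{n-1}Tg_n\|<2^{-n}\|Tg_n\|$. By compactness there is a unit vector $g_n'$, orthogonal to $g_n$ and to all earlier choices, with $\|Tg_n'\|<2^{-n}\|Tg_n\|$. By Kadison's transitivity theorem~\cite[2.7.5]{Pe}, any operator agrees on a given finite dimensional subspace with an element of $D$ of at most twice its norm. So there is $Z\in D$ with $\|Z\|\le2^{2-n}$ which annihilates $\eta,Tg_1,\dots,Tg_{n-1}$ and sends $Tg_n$ to $Tg_n'-Y_{n-1}Tg_n$. Put $Y_n:=Y_{n-1}+Z$. The limit $Y\in D$ satisfies $YTg_i=Tg_i'$ for all $i$.

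Identify $\cH_1$ with $\ell^2\otimes\ell^2$ so that $g_{2i}=\delta_i\otimes\delta_1$ and $g_{2i}'=\delta_i\otimes\delta_2$. Let $M\subset M_1$ be the algebra of all operators on the first factor, and let $e_{jk}\in M_1$ be the matrix units of the second. Then $e_{22}\Omega_0=e_{21}Y\Omega_0$. The element $w:=1+e_{12}Y^*-e_{21}Y$ is invertible, commutes with $M$, and satisfies
\[
e_{22}w\Omega_0=0,\qquad ww^*=1+e_{11}Y^*Y+e_{22}YY^* .
\]
So the unitary $u:=(ww^*)^{-1/2}w\in\cA_0$ commutes with $M$, and $e_{22}u\Omega_0=0$.

Let $\sigma_0$ be the restriction to $\cA_0$ of an isomorphism $B(\cH_0)\to M$. Choose an isometry $S\in M_1$ with $SS^*=e_{22}$, and put
\[
\rho_0(a):=(1-e_{22})\sigma_0(a)+SaS^* .
\]
Both morphisms are unital and properly supported, and
\[
\rho_0(a)u\Omega_0=\sigma_0(a)u\Omega_0=u\sigma_0(a)\Omega_0 .
\]
Thus $v:=u^*$ has the required property.

Suppose that $\rho_0$ and $\sigma_0$ were unitarily equivalent. Then there would be an isometry $t\in\cA_0$ with $a=S^*\rho_0(a)S=t^*\sigma_0(a)t$ for all $a$. Approximating $t$ within $1/4$ by a contraction in some $M_k$, we would find that the whole unit ball of $\cA_0$ lies within distance $1/2$ of $M_k$. But if $a,b$ are anticommuting unitaries in $M_k'\cap M_{k+1}$, then $2=\|[a,b]\|\le2\operatorname{dist}(a,M_k)$, a contradiction.
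\end{proof}

\end{document}
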